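\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title[Cones and pinned frameworks in $\ell_q^d$]{The rigidity of cones and pinned frameworks in $\ell_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Laman type theorem is obtained, in every dimension $d$ and for every even exponent $q\geq 4$, for pinned bar-joint frameworks in $\ell_q^d$ in which each free joint has a pinned neighbour. For these exponents it follows that the spanning tree conjecture of Kitson and Power holds (i) exactly for all cone graphs, and more generally for all graphs with a dominating rigid subgraph, and (ii) to within one dimension, in its independence form, for arbitrary graphs. The proof uses a layered orientation of the graph to degenerate the rigidity matrix at a prime divisor of $q-1$.
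\end{abstract}

\maketitle

\section{Introduction}

Placing the vertices of a finite simple graph $G=(V,E)$ at points of a normed space, and regarding the edges as bars of fixed length, gives a bar-joint framework. For generic placements in the Euclidean plane, rigidity is decided by the edge counts of Pollaczek-Geiringer \cite{pol} and Laman \cite{laman}. Kitson and Power \cite{kit-pow} showed that in the plane with the norm $\|\cdot\|_q$, for $1<q<\infty$ and $q\neq 2$, the minimally rigid graphs are the edge-disjoint unions of two spanning trees. They conjectured that $d$ spanning trees play the same role in $\ell_q^d=(\bR^d,\|\cdot\|_q)$. An equivalent form, Conjecture 2.5 of \cite{DKN}, is that a graph is independent in $\ell_q^d$ if and only if it is $(d,d)$-sparse.

Dewar, Kitson and Nixon \cite{DKN} proved the conjecture for graphs with at most $2d$ vertices, for graphs of minimum degree at most $d+1$ and maximum degree at most $d+2$, and for triangulations of the projective plane when $d=3$. They also showed that the cone of a graph which is independent in $\ell_q^{d-1}$ is independent in $\ell_q^d$. In contrast with Euclidean coning \cite{Whicones}, a cone obtained in this way is always at least $d-1$ edges short of rigidity. For even $q$ the rigidity map is polynomial, and Sugiyama and Tanigawa \cite{ST} have related the conjecture to the secant dimensions of projections of a Cayley--Menger type variety.

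We take $q\geq 4$ to be any even integer and $d$ to be arbitrary, and we characterise independence for pinned frameworks in which every free joint is adjacent to a pin. This has the following consequences.

(i) The conjecture holds for every cone graph, and for every graph with a dominating rigid subgraph. As $K_{2d}$ is a cone, this contains the theorem of \cite{DKN} on graphs with at most $2d$ vertices, for these exponents.

(ii) Every graph with an orientation of out-degree at most $d-1$ is independent in $\ell_q^d$. Thus a union of $k$ forests, conjectured to be independent in dimension $k$, is independent in dimension $k+1$. The 0-extension moves of \cite{DKN} give dimension $2k-1$.

The conjecture for arbitrary graphs is not settled here, and we indicate the remaining obstacle at the end of the paper.

The proof is a special position argument in which distances are measured by the valuation at a prime divisor of $q-1$. The joints are arranged in layers of increasing scale. At one particular ratio of scales two terms of the binomial expansion of $(1-z)^{q-1}$ have the same size, and this lets a joint accommodate $2d$ bars, rather than $d$, in an inductive argument.

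Section \ref{s:pinned} contains the definitions and the main theorem. In Section \ref{s:layers} we construct the layers, and in Section \ref{s:geometry} we compute the limiting rigidity matrix and show that its rows are independent. The consequences above are derived in Section \ref{s:cones}, and the final section records some open cases.

\section{Pinned frameworks in $\ell_q^d$}\label{s:pinned}

Throughout, graphs are finite and simple, $d\geq1$, the integer $q\geq 4$ is even, and $r=q-1$.

\subsection{Rigidity and sparsity}
Let $p:V\to\bR^d$ be a placement of $G=(V,E)$, with coordinates $p_{v,i}$. Up to a constant factor, the derivative of the map $p\mapsto(\|p_v-p_u\|_q^q)_{vu\in E}$ is the \emph{rigidity matrix} $R(G,p)$. Its rows are indexed by $E$ and its columns by $V\times\{1,\dots,d\}$. For each end $v$ of an edge $vu$, the entry in row $vu$ and column $(v,i)$ is
\[
(p_{v,i}-p_{u,i})^r,
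\]
and all other entries are zero. The entries are polynomials, so every generic placement gives the maximum rank.

The graph $G$ is \emph{independent} in $\ell_q^d$ if this rank is $|E|$. It is \emph{rigid} if the rank is $d|V|-d$, that is, if the kernel consists of the translations, and it is \emph{minimally rigid} if it is both independent and rigid. For generic frameworks this notion of rigidity agrees with continuous rigidity \cite{kit-pow,DKN}. A single vertex is minimally rigid.

A graph is \emph{$(k,l)$-sparse} if $|E'|\leq k|V'|-l$ for every nonempty subgraph $(V',E')$, and \emph{$(k,l)$-tight} if in addition $|E|=k|V|-l$. An independent graph is $(d,d)$-sparse, because each of its subgraphs admits the translations. By a theorem of Nash-Williams \cite{NW}, the $(d,d)$-sparse graphs are the unions of $d$ forests. In particular a rigid graph contains $d$ edge-disjoint spanning trees.

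\subsection{Pinned graphs}

\begin{defn}
A \emph{pinned graph} $(G,P)$ is a graph $G=(V,E)$ with a nonempty set $P\subseteq V$ of \emph{pins}, no two of which are adjacent. The vertices of $W=V\setminus P$ are \emph{free}.

(i) $(G,P)$ is \emph{independent} if the rows of $R(G,p)$ are independent after deletion of the columns of the pins, for generic $p$.

(ii) $(G,P)$ is \emph{sparse} if, for each $X\subseteq W$, at most $d|X|$ edges have both ends in $X\cup P$.

(iii) $(G,P)$ is \emph{dominated} if every free vertex is adjacent to a pin.
\end{defn}

Our main result is the following.

\begin{thm}\label{t:main}
Let $q\geq4$ be even and let $d\geq 1$. A dominated pinned graph is independent in $\ell_q^d$ if and only if it is sparse.
\end{thm}

We shall use two standard results. For a function $k$ on the vertices write $k(X)=\sum_{v\in X}k(v)$. Hakimi's theorem \cite{hakimi} states that, for $k:V\to\bZ_{\geq0}$, a graph has an orientation with out-degree at most $k(v)$ at each vertex $v$ if and only if every vertex set $X$ spans at most $k(X)$ edges. The second result is the defect form of Rado's theorem \cite{rado,perfect}.

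\begin{thm}\label{t:rado}
Let $S_1,\dots,S_d$ be finite subsets of a vector space and let $0\leq\delta\leq d$. Suppose that
\[
\dim\operatorname{span}\bigcup_{i\in I}S_i\geq |I|-(d-\delta)\quad\text{for all } I\subseteq\{1,\dots,d\}.
\]
Then there are $\delta$ linearly independent vectors taken from sets $S_i$ with distinct indices.
\end{thm}

\section{Layered orientations}\label{s:layers}

An orientation of bounded out-degree cannot usually be made acyclic. The next lemma shows that it can be chosen so that the arcs which go against a suitable ordering are few at each head and join consecutive layers. Layers from an optimal potential also appear in work of Charbit and Thomass\'e \cite{CT} on cycle reversals, and the local improvement argument is in the spirit of Lov\'asz's partition theorem \cite{lovasz}.

Given a linear ordering of the vertices, call an arc \emph{rising} if its head is later than its tail.

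\begin{lem}\label{l:layers}
Let $H=(W,F)$ be a graph, let $k:W\to\bZ_{\geq0}$, and suppose that every $X\subseteq W$ spans at most $k(X)$ edges. Then there are a height function $h:W\to\bZ$, an ordering of $W$ along which $h$ is nondecreasing, and an orientation of $H$, such that

(i) each vertex $v$ is the tail of at most $k(v)$ arcs,

(ii) each vertex $v$ is the head of at most $k(v)$ rising arcs,

(iii) if $u\to v$ is a rising arc then $h(v)=h(u)+1$.
\end{lem}

\begin{proof}
For integers $x,y$ let
\[
\phi(x,y)=\begin{cases}\max\{x,y\}&\text{if }x\neq y,\\ x+1&\text{if }x=y.\end{cases}
\]
This function is symmetric and nondecreasing in each variable. For $h:W\to\bZ_{\leq0}$ define
\[
\Psi(h)=\sum_{vu\in F}\phi(h(v),h(u))-\sum_{v\in W}k(v)h(v).
\]
Take an orientation from Hakimi's theorem and bound each term of the first sum from below by the height of the tail. Since $h\leq0$ this gives $\Psi(h)\geq0$. We may therefore fix $h$ minimising $\Psi$, together with any ordering of $W$ along which $h$ is nondecreasing.

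Begin by directing every edge from its later end to its earlier end, and let $a(v)$ be the resulting out-degree of $v$. Call an arc $v\to u$ \emph{short} if $h(v)=h(u)+1$. We obtain the required orientation by reversing some short arcs.

Form a network with a source, a sink, and two nodes $v,v'$ for each $v\in W$. There is an arc of capacity $a(v)$ from the source to $v$, and there are arcs of capacity $k(v)$ from $v$ to the sink and from $v$ to $v'$. For each short arc $v\to u$ there is an arc of capacity $1$ from $v'$ to $u$.

Suppose that there is an integral flow of value $a(W)$, and reverse the short arcs which carry flow. The new out-degree of $v$ is the flow from $v$ to the sink. The rising arcs are the reversed arcs, and the number with head $v$ is the flow from $v$ to $v'$. Thus (i), (ii) and (iii) hold.

If there is no such flow then some cut has capacity less than $a(W)$. Let $X$ be the set of $v\in W$ on the source side, and let $Y$ be the set of $v\in X$ for which $v'$ is on the sink side. Let $e$ be the number of short arcs from $X\setminus Y$ to $W\setminus X$. The capacity of the cut is at least $a(W\setminus X)+k(X)+k(Y)+e$, and so
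\begin{equation}\label{e:cut}
a(X)-e>k(X)+k(Y).
\end{equation}
Let $h'=h-\mathbf 1_X-\mathbf 1_Y$. On replacing $h$ by $h'$ no edge term of $\Psi$ increases. Consider an arc $v\to u$ of the initial orientation with $v\in X$, and put $y=h(u)$. If the arc is not short then $h(v)=y$ or $h(v)\geq y+2$, and in both cases
\[
\phi(h(v)-1,y)=\phi(h(v),y)-1.
\]
If the arc is short then its term is $y+1$. Its new term is at most $\phi(y-1,y)=y$ when $v\in Y$, and at most $\phi(y,y-1)=y$ when $u\in X$. Hence at least $a(X)-e$ edge terms decrease, and
\[
\Psi(h')\leq\Psi(h)-(a(X)-e)+k(X)+k(Y).
\]
By \eqref{e:cut} this contradicts the choice of $h$.
\end{proof}

\section{Independence of dominated pinned graphs}\label{s:geometry}

In this section $(G,P)$ is a sparse dominated pinned graph. For $v\in W$ let $k(v)$ be $d$ minus the number of pins adjacent to $v$. Sparsity says that every $X\subseteq W$ spans at most $k(X)$ edges, and in particular that $k(v)\geq0$. Apply Lemma \ref{l:layers} to the subgraph induced by $W$, obtaining heights $h$, an ordering $v_1,\dots,v_n$ of $W$ and an orientation. Direct the remaining edges towards the pins. Then
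\begin{equation}\label{e:degrees}
\begin{gathered}
\text{each free vertex is the tail of at most $d$ arcs}\\
\text{and the head of at most $d$ rising arcs.}
\end{gathered}
\end{equation}
For each $v\in W$ choose an adjacent pin $b(v)$, and call $vb(v)$ the \emph{radial edge} of $v$. Give all the pins the height $-N$, where $N$ is a large integer.

\subsection{A special position}
We bound the rank from below by passing to the residue field of a valuation. This is also the principle of the tropical method of Draisma \cite{draisma}, but here it matters that the valuation is nontrivial on the integers.

Fix a prime $s$ dividing $r$. Since $r$ is odd, so is $s$. Let $\tau=s^{1/(s-1)}$, and let $\nu$ be the extension of the $s$-adic valuation to $\bQ(\tau)$, normalised by $\nu(\tau)=1$. Thus $\nu(s)=s-1$ and the residue field is $\bF_s$.

Take indeterminates $\xi_{v,i}$, for $v\in V$ and $1\leq i\leq d$. Extend $\nu$ to $\bQ(\tau)(\xi)$ by giving a polynomial the least valuation of its coefficients. The residue field is $K=\bF_s(\xi)$. We write $o(1)$ for an element of positive valuation, and we set
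\[
g(z)=(1-z)^r-1.
\]

\begin{lem}\label{l:binomial}
If $\nu(z)=0$ then
\begin{align*}
g(\tau^jz)&=-r\tau^j\,(z+o(1))&&\text{for } j\geq2,\\
g(\tau z)&=-r\tau\,(z+z^s+o(1)),\\
g(\tau^{-j}z)&=-\tau^{-rj}\,(z^r+o(1))&&\text{for } j\geq1.
\end{align*}
\end{lem}

\begin{proof}
The last formula is immediate. For $j\geq1$ we have
\[
\frac{g(\tau^jz)}{-r\tau^j}=\sum_{m=1}^r\frac{(-1)^{m-1}}{m}\binom{r-1}{m-1}\tau^{j(m-1)}z^m .
\]
Let $s^a$ be the largest power of $s$ dividing $m$. Then $m\geq s^a\geq1+a(s-1)$, with equality throughout only for $m=1$ and $m=s$. The $m$th term has valuation at least
\[
(j-1)(m-1)+\big(m-1-a(s-1)\big),
\]
which is positive unless $m=1$, or $j=1$ and $m=s$. The first term is $z$. When $j=1$ the $s$th term is $\binom{r-1}{s-1}z^s$, since $\tau^{s-1}=s$. Finally $\binom{r-1}{s-1}\equiv(-1)^{s-1}=1$ modulo $s$, because $s$ divides $r$.
\end{proof}

Consider the placement $p_{v,i}=\tau^{-h(v)}\xi_{v,i}$. Its coordinates are algebraically independent, so it gives the generic rank.

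\begin{lem}\label{l:limit}
For large $N$, invertible row and column operations transform the pinned rigidity matrix into a matrix whose entries have nonnegative valuation and whose residue matrix $M$, over $K$, is as follows. The entry in row $vu$ and column $(v,i)$, where $v\in W$ and $z=\xi_{u,i}/\xi_{v,i}$, is given by the table, and all other entries are zero.
\[
\begin{array}{c|l|c}
\text{type}&\text{other end $u$}&\text{entry}\\ \hline
1&u=b(v)&1\\
2&u\in W,\ h(u)=h(v)&(1-z)^r-1\\
3&u\in W,\ h(u)=h(v)+1&z^r\\
4&u\in P,\ u\neq b(v)&(\xi_{u,i}-\xi_{b(v),i})/\xi_{v,i}\\
5&u\in W,\ h(u)\leq h(v)-2&z\\
6&u\in W,\ h(u)=h(v)-1&z+z^s\\
7&u\in W,\ h(u)\geq h(v)+2&0
\end{array}
\]
\end{lem}

\begin{proof}
Divide column $(v,i)$ by $p_{v,i}^r$. The entry in row $vu$ becomes $1+g(\tau^{h(v)-h(u)}z)$. Next, from each nonradial row subtract the radial rows of its free ends. The radial row of $v$ is supported in the columns of $v$, so the entry in a nonradial row $vu$ and column $(v,i)$ is now
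\begin{equation}\label{e:entry}
g\big(\tau^{h(v)-h(u)}z\big)-g\big(\tau^{h(v)+N}\xi_{b(v),i}/\xi_{v,i}\big).
\end{equation}

Let $c=r\tau^{r+1}$ and multiply column $(v,i)$ by $c^{-h(v)}$. For each edge, let $w$ be an end of greatest height and let $j\geq0$ be the difference of the two heights. Multiply its row by $c^{h(w)}$ if the edge is radial or $j=0$, and by $-c^{h(w)}/(r\tau^j)$ otherwise.

The entries of types 1 and 4 now follow from Lemma \ref{l:binomial}. For an edge with both ends free the multipliers do not depend on $N$, while the second term of \eqref{e:entry} has valuation at least $h(v)+N$. For large $N$ this term therefore contributes $o(1)$. Type 2 is then clear, and types 5 and 6 follow from the first two formulae of Lemma \ref{l:binomial}. In the remaining cases $h(u)=h(v)+j$ with $j\geq1$, and the third formula gives the entry
\[
\frac{c^j}{r\tau^j}\,\tau^{-rj}z^r(1+o(1))+o(1)=r^{j-1}z^r+o(1).
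\]
Since $\nu(r)>0$, this gives types 3 and 7.
\end{proof}

\subsection{Adding one joint}
For $0\leq t\leq n$ let $M_t$ be the submatrix of $M$ formed by the columns of $v_1,\dots,v_t$ and the rows of the arcs with tail in $\{v_1,\dots,v_t\}$. Thus $M_0$ is empty and $M_n=M$.

The next proof exploits linear independence over a subfield containing $s$th powers. In characteristic $2$ this device is familiar from the anisotropy method of Papadakis and Petrotou \cite{PP}.

\begin{lem}\label{l:step}
Let $1\leq t\leq n$. If the rows of $M_{t-1}$ are independent then so are the rows of $M_t$.
\end{lem}

\begin{proof}
Let $v=v_t$, let $m$ be the number of rows of $M_t$, and write $M_t=[\,C\mid D\,]$, where $D$ consists of the $d$ columns of $v$. The rows of $C$ whose arcs do not have tail $v$ form $M_{t-1}$.

The arcs of $M_t$ which are incident with $v$ are those with tail $v$ and the rising arcs with head $v$. By Lemma \ref{l:layers}(iii), the latter have type 6 at $v$, and no arc of $M_t$ has type 7 at $v$. By \eqref{e:degrees} there are at most $d$ rows of types 1 to 5 at $v$, and at most $2d$ rows at $v$ in all.

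Let $K_0$ be the subfield of $K$ generated by the $\xi_{u,i}$ with $u\neq v$, together with $\xi_{v,1}^s,\dots,\xi_{v,d}^s$. The columns of $C$ belong to vertices of height at most $h(v)$. An entry of $C$ which involves the variables of $v$ is therefore of type 2 or 3, and so is a function of $z^s$, because $s$ divides $r$. Thus $C$ has its entries in $K_0$. Also, the $i$th column of $D$ has the form
\begin{equation}\label{e:split}
D_i=A_i+\xi_{v,i}^{-1}B_i,\qquad A_i,B_i\in K_0^m.
\end{equation}
Here $A_i$ and $B_i$ vanish in the rows not incident with $v$, and their entries in row $vu$ are as follows, with $z=\xi_{u,i}/\xi_{v,i}$.
\[
\begin{array}{c|cccccc}
\text{type}&1&2&3&4&5&6\\ \hline
A_i&1&(1-z)^r-1&z^r&0&0&z^s\\
B_i&0&0&0&\xi_{u,i}-\xi_{b(v),i}&\xi_{u,i}&\xi_{u,i}
\end{array}
\]
Let $A$ and $B$ be the matrices with these columns.

\medskip
(i) \emph{The rows of $[\,A\mid B\,]$ which are incident with $v$ are independent.}
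List these rows in order of type. The first is the radial row, which is nonzero. Any later row, for an edge $vu$, is a polynomial vector in $\xi_{u,1},\dots,\xi_{u,d}$. Since $G$ is simple, these variables do not occur in the preceding rows. If the row lies in the span of the preceding rows then so does each of its coefficient vectors.

For types 2 and 3, the coefficients of the monomials $\xi_{u,i}^r$ span a space of dimension $d$. For types 4 and 5 the same is true of the coefficients of the $\xi_{u,i}$. In these cases there are fewer than $d$ preceding rows. For type 6, the coefficients of the $\xi_{u,i}^s$ and the $\xi_{u,i}$ together span a space of dimension $2d$, and there are fewer than $2d$ preceding rows. Hence no row lies in the span of its predecessors.

\medskip
(ii) \emph{The matrix $[\,C\mid A\mid B\,]$ has rank $m$.}
By (i), a row dependence has zero coefficients on the rows incident with $v$. It is then a dependence among rows of $M_{t-1}$, and so is trivial.

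\medskip
(iii) \emph{The matrix $[\,C\mid D\,]$ has rank $m$.}
Let $Q$ be the quotient of $K_0^m$ by the column space of $C$, and let $\delta=\dim Q$. As $C$ contains $M_{t-1}$, which has at least $m-d$ rows, we have $\delta\leq d$.

For $I\subseteq\{1,\dots,d\}$ let $f(I)$ be the dimension of the span in $Q$ of the vectors $A_i,B_i$ with $i\in I$. The function $f$ is submodular, with $f(\emptyset)=0$, and $f(\{1,\dots,d\})=\delta$ by (ii). A permutation $\sigma$ of the coordinate indices induces an automorphism of $K_0$. This automorphism permutes the columns of $C$ and takes $A_i,B_i$ to $A_{\sigma(i)},B_{\sigma(i)}$. Hence $f(I)$ depends only on $|I|$, and by submodularity it is a concave function of $|I|$. It follows that
\[
f(I)\geq\frac{\delta|I|}{d}\geq|I|-(d-\delta).
\]
By Theorem \ref{t:rado} there is a set $J$ of $\delta$ indices, and a choice of $A_i$ or $B_i$ for each $i\in J$, giving a basis of $Q$.

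By \eqref{e:split}, the determinant of the vectors $D_i$, $i\in J$, in $Q\otimes_{K_0}K$ has the form
\[
\sum_{I\subseteq J}\gamma_I\prod_{i\in I}\xi_{v,i}^{-1},\qquad\gamma_I\in K_0.
\]
Here $\gamma_I$ is the determinant obtained by choosing $B_i$ for $i\in I$ and $A_i$ for $i\in J\setminus I$, so some $\gamma_I$ is nonzero. The squarefree monomials in $\xi_{v,1},\dots,\xi_{v,d}$ are linearly independent over $K_0$. Multiplying by $\prod_{i\in J}\xi_{v,i}$, we see that the determinant is nonzero. Thus the columns of $D$ span $Q\otimes_{K_0}K$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}
The rows for the edges with both ends in $X\cup P$ are supported in $d|X|$ columns, and so an independent pinned graph is sparse.

Conversely, let $(G,P)$ be sparse and dominated. By Lemma \ref{l:step} and induction, the rows of $M=M_n$ are independent. Hence $M$ has a nonzero minor of order $|E|$. This is the residue of a minor of the transformed matrix in Lemma \ref{l:limit}, which is therefore nonzero as well. So the pinned rigidity matrix has generic rank $|E|$.
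\end{proof}

\section{Cones and sparse graphs}\label{s:cones}

We now return to graphs without pins. A subgraph $G_0$ of $G$ is \emph{dominating} if every vertex outside $G_0$ has a neighbour in $G_0$. A \emph{cone graph} is a graph with a vertex adjacent to all the others.

\begin{thm}\label{t:dominating}
Let $q\geq4$ be even, and suppose that $G$ has a dominating subgraph $G_0$ which is rigid in $\ell_q^d$.

(i) $G$ is rigid in $\ell_q^d$ if and only if it contains $d$ edge-disjoint spanning trees.

(ii) If $G_0$ is minimally rigid, then $G$ is independent in $\ell_q^d$ if and only if it is $(d,d)$-sparse.
\end{thm}

\begin{proof}
Necessity was noted in Section \ref{s:pinned}. Let $P=V(G_0)$ and $W=V\setminus P$, and let $(G',P)$ be the pinned graph obtained by deleting the edges inside $P$.

(i) By Hall's theorem, an edge set of $G'$ is sparse if and only if its edges can be assigned to free ends with at most $d$ assigned to each vertex. The sparse edge sets are therefore the independent sets of a transversal matroid, of rank at most $d|W|$. Each of the $d$ spanning trees contains $|W|$ edges forming a spanning tree of $G/P$. The union of these edge sets is sparse, so the rank is exactly $d|W|$.

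Choose one edge from each free vertex to a pin. These edges form a sparse set, which we extend to a basis. By Theorem \ref{t:main} the corresponding $d|W|$ rows are independent in the columns of $W$. Now a kernel vector of a generic matrix $R(G,p)$ agrees with a translation on $P$, since $G_0$ is rigid. After subtracting this translation it vanishes on $P$, and hence also on $W$.

(ii) Since $G_0$ has $d|P|-d$ edges and $G$ is $(d,d)$-sparse, there are no further edges inside $P$, and $(G',P)$ is sparse. By Theorem \ref{t:main} a row dependence of $R(G,p)$ vanishes on the edges of $G'$. It is then a dependence for $G_0$, and so is trivial.
\end{proof}

Taking $G_0$ to be a single vertex gives the conjecture for cones.

\begin{cor}\label{c:cone}
Let $q\geq4$ be even. A cone graph is independent in $\ell_q^d$ if and only if it is $(d,d)$-sparse, and it is minimally rigid if and only if it is $(d,d)$-tight.
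\end{cor}

A bar to a pin at the origin confines a joint to a sphere of $\ell_q^d$. The pinned graph obtained by joining one pin to every vertex of a graph $H$ is sparse precisely when $H$ is $(d-1,0)$-sparse. So Theorem \ref{t:main} also characterises the generic frameworks on concentric spheres, with generic radii, which are minimally rigid: their graphs are the $(d-1,0)$-tight graphs. Deleting the pin gives a statement about arbitrary graphs.

\begin{cor}\label{c:dimension}
Let $q\geq4$ be even.

(i) Every $(d-1,0)$-sparse graph is independent in $\ell_q^d$.

(ii) Let $G$ have arboricity $k\geq1$. The least dimension $d$ for which $G$ is independent in $\ell_q^d$ is $k$ or $k+1$. It is $k$ whenever $G$ has an orientation with all out-degrees less than $k$.
\end{cor}

\begin{proof}
For (i), the cone of the graph is independent by Theorem \ref{t:main}, and independence passes to subgraphs. For (ii), independence in $\ell_q^d$ implies that $G$ is a union of $d$ forests, so $d\geq k$. A union of $k$ forests is $(k,0)$-sparse, and a graph with an orientation as stated is $(k-1,0)$-sparse. Both upper bounds now follow from (i).
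\end{proof}

For example, a regular graph of degree $2k\geq2$ has an orientation with all out-degrees equal to $k$, and it is not $(k,k)$-sparse. The least dimension in which it is independent is therefore exactly $k+1$, as the conjecture predicts.

\section{Closing remarks}

\emph{1. The remaining case.}
For even $q\geq 4$, a $(d,d)$-tight counterexample to the conjecture has no dominating rigid subgraph, and it becomes independent in $\ell_q^{d+1}$. Domination enters our proof through the subtraction of the radial rows in Lemma \ref{l:limit}, which removes the constant term of $(1-z)^r$. If the radial row of $v$ is replaced by an edge to a free vertex, the subtraction creates entries in the columns of that vertex, and Lemma \ref{l:step} no longer applies. Some new ingredient is needed at this point, since Theorem \ref{t:main} is false without domination: a $2d$-regular graph together with an isolated pin is sparse but dependent.

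\medskip
\emph{2. A single sphere.}
The special position in Section \ref{s:geometry} uses spheres of different radii. We do not know whether every $(d-1,0)$-tight graph is minimally rigid when all the joints lie on the unit sphere of $\ell_q^d$.

\medskip
\emph{3. Global rigidity.}
Sugiyama and Tanigawa \cite{ST} show that, for even $q\geq4$, a $2$-connected graph which is rigid in $\ell_q^{d+1}$ is generically globally rigid in $\ell_q^d$. By Theorem \ref{t:dominating} this applies to every $2$-connected cone graph with $d+1$ edge-disjoint spanning trees. It would be interesting to decide whether it suffices, for a $2$-connected cone graph, that $d$ edge-disjoint spanning trees remain after the deletion of any edge.

\end{document}
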